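\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Schr\"odinger equation with rough potential]
{Sharp regularity for the Schr\"odinger equation with rough potential:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bai, Lian and Wu on the optimal
Sobolev regularity for
\[
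i\partial_tu+\Delta u+\eta u=0
\]
in $\R^d$, $d\ge2$, with a complex potential $\eta\in L^r+L^\infty$.
Well-posedness in all regimes, endpoints included, comes from one short-time
comparison with the free flow in $L^2$. The proof uses the Strichartz and
Sobolev inequalities, and needs no normal form, Littlewood--Paley theory or
multilinear multiplier estimate. Ill-posedness is proved for fixed potentials
by pairing the equation with test functions. This also settles the case
$d=2$, $r=1$, which those authors left as a conjecture.
\end{abstract}

\maketitle

\section{Introduction}

We consider, in dimension $d\ge2$, the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&i\partial_tu(t,x)+\Delta u(t,x)+\eta(x)u(t,x)=0,\\
&u(0,x)=u_0(x).
\end{aligned}\right.
\end{equation}
The potential $\eta:\R^d\to\C$ is only assumed to lie in $L^r+L^\infty$.
Such equations model waves in disordered media, with $\operatorname{Im}\eta$
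accounting for gain and loss. We ask how much Sobolev regularity the evolution
preserves. Two thresholds govern the answer.

\textbf{Threshold for the potential.} The problem is preserved by
\begin{equation}\label{scaling}
u\mapsto u(\lambda^2t,\lambda x),\qquad \eta\mapsto\lambda^2\eta(\lambda x),
\end{equation}
which multiplies $\norm{\eta}_{L^r}$ by $\lambda^{2-d/r}$. The ranges
$r<\frac d2$, $r=\frac d2$ and $r>\frac d2$ are therefore called
supercritical, critical and subcritical.

\textbf{Threshold for the regularity.} For $1<r\le2$, the product of an $L^r$
potential with a Schwartz function lies in $L^r\subset H^{d/2-d/r}$, and in
general in no better Sobolev space. Inverting the Laplacian leads to the index
\[
\gamma_*=2+\frac d2-\frac dr .
\]

Let us recall what is known. Sharp results were obtained on the circle by
Mauser, Wu and Zhao \cite{MWZ}, and on the line by Bai, Lian and Wu
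\cite{BLW1}. The latter authors treated $d\ge2$ in \cite{BLW}, and theirs are
the theorems reproved here. For $r\le 2$ they first prove a weaker result by a
normal form and the Coifman--Meyer theorem. They then expand $\partial_tu$ in
its Duhamel series and estimate every term in a negative Sobolev space by an
iterated ``splitting normal form''. Both stages are carried out separately for
subcritical and critical potentials, and a third argument covers $r>2$. We
know of no other proof of these theorems. Normal forms also underlie the later
work \cite{BCN} on a nonlinear problem; see \cite{BWW} for related numerical
analysis.

For real potentials there is a familiar approach through the conserved norms
defined by powers of the self-adjoint operator $-\Delta-\eta$; see for example
\cite{Hong}. These conservation laws are lost when $\eta$ is complex.

\subsection{Main results}
Write $\jb{f,g}=\int fg\,dx$, without complex conjugation. A \emph{solution}
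in $C([0,T];H^s)$ is an element $u$ of this space such that $u(0)=u_0$ and
\begin{equation}\label{weak}
\frac{d}{dt}\jb{u(t),\psi}=i\jb{u(t),\Delta\psi+\eta\psi}
\qquad\text{for all }\psi\in C_c^\infty(\R^d).
\end{equation}
We use this only when $\eta$ is smooth, or when $s\ge1$, $r\ge\frac d2$ and
$r>1$. In both cases $\eta\psi\in H^{-s}$, so the pairing is defined.

\begin{definition}\label{def}
We call \eqref{eq} \emph{globally well-posed} in $H^s$ if, for every $T>0$,
each $u_0\in H^s$ has exactly one solution $u\in C([0,T];H^s)$, and
$u_0\mapsto u$ is continuous between these spaces. We call it
\emph{ill-posed} in $H^s$ if some $u_0\in H^s$ has no solution in
$C([0,T];H^s)$, however small $T>0$ is.
\end{definition}

Each notion implies its counterpart in \cite[Definition 1.1]{BLW}. There,
uniqueness may involve an auxiliary space, and the failure of any one of
existence, uniqueness and continuity counts as ill-posedness. That paper
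concentrates on discontinuity at the zero solution, so we establish this too.

The first theorem concerns supercritical potentials and the two-dimensional
endpoint.

\begin{thm}\label{thm:super}
Suppose that $d\ge3$ and $1\le r<\frac d2$, or that $(d,r)=(2,1)$. There is a
potential $\eta\in L^r\cap C^\infty$ for which \eqref{eq} is ill-posed in every
$H^s$. More precisely, there are $u_0\in\Sch$ and a sequence $u_{0,n}\to0$ in
$\Sch$ such that, for all $s\in\R$ and $T>0$:
\begin{enumerate}
\item there is no solution in $C([0,T];H^s)$ with datum $u_0$;
\item for large $n$, any solution in $C([0,T];H^s)$ with datum $u_{0,n}$ has
norm at least $2^{n-1}$.
\end{enumerate}
\end{thm}

The next three theorems cover all remaining pairs $(d,r)$.

\begin{thm}\label{thm:sub}
Suppose that $d\in\{2,3\}$ and $\frac d2<r\le2$. For every
$\eta\in L^r+L^\infty$, problem \eqref{eq} is globally well-posed in
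$H^{\gamma_*}$. For some such $\eta$ it is ill-posed in $H^s$ for all
$s>\gamma_*$.
\end{thm}

\begin{thm}\label{thm:crit}
Suppose that $d\in\{3,4\}$ and $r=\frac d2$. For every $\eta\in L^r+L^\infty$,
problem \eqref{eq} is globally well-posed in $H^\gamma$ for all
$1<\gamma<\frac d2$. For some such $\eta$ it is ill-posed in $H^s$ for all
$s\ge\frac d2$.
\end{thm}

\begin{thm}\label{thm:two}
Suppose that $d\ge2$, $2<r\le\infty$ and $r\ge\frac d2$. For every
$\eta\in L^r+L^\infty$, problem \eqref{eq} is globally well-posed in $H^2$.
For some such $\eta$ it is ill-posed in $H^s$ for all $s>2$.
\end{thm}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item These statements contain Theorems 1.2, 1.4, 1.5 and 1.6 of \cite{BLW}.
The case $(d,r)=(2,1)$ of Theorem \ref{thm:super} proves Conjecture 1.7 there.
\item The counterexamples in Theorems \ref{thm:sub}--\ref{thm:two} are
real-valued. For them the time-$t$ flow map is discontinuous at zero in $H^s$
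for a dense set of times $t$; see Section \ref{sec:fixed}. For fixed times in
the supercritical case, see Remark \ref{rem:KT}.
\end{enumerate}
\end{remark}

\subsection{Difficulty, novelty, and ideas of the proof}
No spatial derivative may fall on $\eta$. We therefore express Sobolev norms
through operators that commute with the flow $U(t)$ of \eqref{eq}.

$\bullet$ \textit{Measuring regularity with the flow.} The $H^s$ norm of $f$,
$0<s<2$, is determined by the rate at which $e^{ih\Delta}f\to f$ in $L^2$.
One application of the Strichartz estimates shows that $U(h)$ is close enough
to $e^{ih\Delta}$ to replace it in this description, as long as $s$ is below
the target regularity $\gamma$. Since $U(h)$ commutes with $U(t)$, the $H^s$
bound for $U(t)$ follows from its $L^2$ bound. This comparison replaces both
normal form arguments of \cite{BLW}.

Norms defined by semigroup differences are classical in interpolation theory
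\cite{LP}, and Pecher \cite{Pecher} used fractional time regularity in place
of space regularity for nonlinear Schr\"odinger equations. The construction
of the $L^2$ flow follows Yajima \cite{Yajima}.

$\bullet$ \textit{Reaching the endpoint.} We always have
$0\le2-\gamma<\gamma$, so the flow is bounded on $H^{2-\gamma}$, and by duality
on $H^{\gamma-2}$. The operator $1-\Delta-\eta$ carries this bound to
$H^\gamma$. This last step is Kato's device of estimating $\partial_tu$
\cite{Kato}, which \cite{BLW} uses in the same way.

$\bullet$ \textit{Ill-posedness by testing.} The lower bounds in \cite{BLW}
concern the first Picard iterate, with a potential that changes with the
frequency parameter. We work with one fixed potential and the solution itself,
using only \eqref{weak}. For Theorem \ref{thm:super} the test functions are
approximate eigenfunctions with very large growth rates. The ingredients have
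well-known antecedents: approximate eigenfunctions of non-self-adjoint
operators \cite{Davies}, sums of separated complex bumps \cite{Boegli}, and
eigenvalues at weak coupling in the plane \cite{Simon,BHSW}. No result of
those papers is needed.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation and records two inequalities.
Theorem \ref{thm:super} is proved in Section \ref{sec:super}.
Section \ref{sec:compare} contains the comparison with the free flow, and
Section \ref{sec:main} proves Theorems \ref{thm:sub}--\ref{thm:two} together.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. The Fourier transform is unitary,
$\jb{\xi}=(1+|\xi|^2)^{1/2}$, and
$\norm{f}_{H^s}=\norm{\jb{\xi}^s\widehat f}_{L^2}$, with the value $\infty$ if
$f\notin H^s$. We set $H^\infty=\bigcap_sH^s$. The Schwartz class is $\Sch$,
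the exponent conjugate to $p$ is $p'$, and $B_R$ is the open ball of radius
$R$ about the origin. We fix a real $\chi\in C_c^\infty(B_2)$ equal to $1$ on
$B_1$. A pair $(q,p)$ is \emph{admissible} if $2\le q\le\infty$,
$2\le p<\infty$ and $\frac2q+\frac dp=\frac d2$.

\subsection{Basic lemmas}

\begin{lem}[Strichartz estimates, see \cite{KeelTao}]\label{lem:str}
Let $(q,p)$ and $(\tilde q,\tilde p)$ be admissible, and let $I\ni0$ be an
interval. With norms taken over $I\times\R^d$ and constants independent of
$I$,
\[
\norm{e^{it\Delta}f}_{L^q_tL^p_x}\lesssim\norm{f}_{L^2},\qquad
\Big\|\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau\Big\|_{L^q_tL^p_x}
\lesssim\norm{F}_{L^{\tilde q'}_tL^{\tilde p'}_x}.
\]
Both functions on the left belong to $C(I;L^2)$.
\end{lem}

The well-posedness statements concern $H^\gamma$ in the following three cases:
\begin{itemize}
\item[(A)] $d\in\{2,3\}$, $\frac d2<r\le2$, $\gamma=\gamma_*$;
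\item[(B)] $d\in\{3,4\}$, $r=\frac d2$, $1<\gamma<\frac d2$;
\item[(C)] $d\ge2$, $2<r<\infty$, $r\ge\frac d2$, $\gamma=2$.
\end{itemize}
The value $r=\infty$ is covered by (C), since
$L^\infty\subset L^{d+1}+L^\infty$. In all cases $1<\gamma\le2$. The next lemma
is the only place where the well-posedness proof distinguishes them.

\begin{lem}\label{lem:prod}
In cases {\rm(A)--(C)}, let $\frac1m=\frac12+\frac{2-\gamma}d$. Then
$((2/\gamma)',m')$ is admissible, and
\[
\norm{af}_{H^{\gamma-2}}\lesssim\norm{af}_{L^m}
\lesssim\norm{a}_{L^r}\norm{f}_{H^\gamma}.
\]
\end{lem}

\begin{proof}
Since $1<\gamma\le2$, we have $(2/\gamma)'>2$ and $2\le m'<\infty$. Also
$2(1-\frac\gamma2)+\frac d{m'}=\frac d2$, so the pair is admissible. The first
inequality is dual to $H^{2-\gamma}\subset L^{m'}$. The second follows from
H\"older's inequality and $H^\gamma\subset L^k$, where
$\frac1k=\frac1m-\frac1r$. To check this embedding, note that $k=\infty$ and
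$\gamma>\frac d2$ in case (A), that $\frac1k=\frac12-\frac\gamma d>0$ in case
(B), and that $\frac1k=\frac12-\frac1r>0$ with $\frac1r\le\frac2d$ in case (C).
\end{proof}

\section{Supercritical case: the proof of Theorem \ref{thm:super}}
\label{sec:super}

We first show that an arbitrarily small potential can produce a growing mode.

\begin{lem}\label{lem:mode}
Let $(d,r)$ be as in Theorem \ref{thm:super}, and let $\delta>0$. There are
$V\in C_c^\infty$, $\phi\in\Sch$ and $\kappa>0$ such that
\[
\norm{V}_{L^r}\le\delta,\qquad i(\Delta+V)\phi=\kappa\phi,\qquad\int\phi\,dx=1.
\]
\end{lem}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty(B_1)$ with $\psi\ge0$. For $\kappa>0$ put
\[
\phi(x)=(2\pi)^{-d/2}\int
\frac{e^{ix\cdot\xi}\,\widehat\psi(\xi)}{|\xi|^2-i\kappa}\,d\xi .
\]
Then $\phi\in\Sch$, $-\Delta\phi-i\kappa\phi=\psi$ and $\int\phi\ne0$. If
$\phi$ has no zero in $B_1$, then $V=\psi/\phi\in C_c^\infty(B_1)$ satisfies
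$i(\Delta+V)\phi=\kappa\phi$.

Let $d\ge3$. As $\kappa\to0$, dominated convergence shows that $\phi$ tends
uniformly to the Newtonian potential of $\psi$, which is continuous and
strictly positive. So $V$ is defined for some small $\kappa$. The scaling
\eqref{scaling} with large $\lambda$ then makes $\norm{V}_{L^r}\le\delta$,
because $r<\frac d2$.

Let $d=2$. For $x\in B_1$ we have
$|e^{ix\cdot\xi}\widehat\psi(\xi)-\widehat\psi(0)|\lesssim|\xi|$. Hence,
uniformly on $B_1$,
\[
\operatorname{Re}\phi(x)=\frac{\widehat\psi(0)}{2\pi}
\int_{|\xi|<1}\frac{|\xi|^2}{|\xi|^4+\kappa^2}\,d\xi+O(1)\to\infty
\qquad(\kappa\to0).
\]
Thus $V$ is defined for small $\kappa$, and $\norm{V}_{L^1}\to0$.

In both cases we finish by dividing $\phi$ by its integral.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:super}]
Fix $n\ge1$ and apply Lemma \ref{lem:mode} with $\delta=2^{-n}$. For
$\lambda\ge1$ let $V_\lambda=\lambda^2V(\lambda x)$ and
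$\phi_\lambda=\lambda^d\phi(\lambda x)$. Then
$\norm{V_\lambda}_{L^r}\le2^{-n}$ and
\[
i(\Delta+V_\lambda)(\chi\phi_\lambda)=\lambda^2\kappa\,\chi\phi_\lambda
+i\big(2\nabla\chi\cdot\nabla\phi_\lambda+\phi_\lambda\Delta\chi\big).
\]
Let $\lambda\to\infty$. The last term is supported in $1\le|x|\le2$, so it
tends to zero in $H^n$. The norm $\norm{\chi\phi_\lambda}_{H^n}$ grows at most
polynomially, and $\jb{\chi,\chi\phi_\lambda}\to1$.

Choose $\lambda$ large and translate by $z_n=(4n,0,\dots,0)$. This gives
$\mu_n>0$ and $\eta_n,f_n,R_n\in C_c^\infty(z_n+B_2)$ such that
\begin{gather}
\norm{\eta_n}_{L^r}\le2^{-n},\qquad i(\Delta+\eta_n)f_n=\mu_nf_n+R_n,
\label{quasi1}\\
e^{-\mu_n/n}\norm{f_n}_{H^n}+\norm{R_n}_{H^n}\le4^{-n},\qquad
|\jb{\chi(\cdot-z_n),f_n}|\ge\tfrac12.\label{quasi2}
\end{gather}
The balls $z_n+B_2$ are disjoint. Hence $\eta=\sum_n\eta_n$ lies in
$L^r\cap C^\infty$, and $\eta f_n=\eta_nf_n$.

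Let $u\in C([0,T];H^s)$ be any solution, and let $n\ge\max\{1/T,-s\}$. By
\eqref{weak} and \eqref{quasi1},
\[
\frac d{dt}\big(e^{-\mu_nt}\jb{u(t),f_n}\big)=e^{-\mu_nt}\jb{u(t),R_n}.
\]
Integrating over $[0,1/n]$ and using \eqref{quasi2}, we find
\begin{equation}\label{necessary}
|\jb{u(0),f_n}|\le4^{-n}\sup_{0\le t\le T}\norm{u(t)}_{H^s}.
\end{equation}
Take $u_{0,n}=2^{-n}\chi(\cdot-z_n)$ and $u_0=\sum_nu_{0,n}$; the series
converges in $\Sch$. For either datum the left side of \eqref{necessary} is at
least $2^{-n-1}$. This proves (2). A solution with datum $u_0$ would have norm
at least $2^{n-1}$ for all large $n$, which proves (1).
\end{proof}

\begin{remark}\label{rem:KT}
By (1), there is no flow on $H^s$ at all for this potential. For $d\ge3$, a
different potential gives explicit smooth solutions that violate continuity
at every fixed time. Koch and Tataru \cite{KochTataru} proved that for
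$r<\frac d2$ there are a nonzero $\phi\in C_c^\infty$ and $W\in L^r$ with
$\Delta\phi=W\phi$. After rescaling, we may assume that both vanish outside
$B_1$. Then
\[
\eta=-\sum_{n\ge1}4^n(W+i\mathbf 1_{B_1})\big(2^n(x-z_n)\big)\in L^r,
\]
and $u_n=e^{4^nt-2^n}\phi(2^n(x-z_n))$ solves the equation. In every $H^s$ we
have $u_n(0)\to0$, while $\norm{u_n(t)}_{H^s}\to\infty$ for each $t>0$. This
remark is not used elsewhere.
\end{remark}

\section{Comparison with the free flow}\label{sec:compare}

In this section and in Section \ref{sec:gwp}, $(d,r,\gamma)$ is in one of the
cases (A)--(C), and implicit constants do not depend on $\eta$. We may assume
that
\begin{equation}\label{small}
\eta=a+b,\qquad\norm{a}_{L^r}+\norm{b}_{L^\infty}\le\eps,
\end{equation}
with $\eps>0$ as small as we wish. Indeed, start from any decomposition, and
move the part of $a$ where $|a|\le R$ into $b$. For large $R$ this gives
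$\norm{a}_{L^r}\le\eps/2$. Now apply \eqref{scaling} with small $\lambda$. This
multiplies $\norm{b}_{L^\infty}$ by $\lambda^2$, does not increase
$\norm{a}_{L^r}$, and does not affect global well-posedness.

Let $(q,p)=(\frac{4r}d,\frac{2r}{r-1})$. This pair is admissible, and
$\frac1{p'}=\frac1r+\frac1p$. For $0<h\le1$ define
\[
X_h=C([0,h];L^2)\cap L^q([0,h];L^p),\qquad
Ku(t)=i\int_0^te^{i(t-\tau)\Delta}\big(\eta u(\tau)\big)\,d\tau .
\]
Since $q'\le q$, Lemma \ref{lem:str} and H\"older's inequality give
\begin{equation}\label{K}
\norm{Ku}_{X_h}\lesssim\norm{au}_{L^{q'}_tL^{p'}_x}+\norm{bu}_{L^1_tL^2_x}
\lesssim\eps\norm{u}_{X_h}.
\end{equation}
For small $\eps$ we thus have $\norm{K}\le\frac12$. For $f\in L^2$, the Duhamel
equation $u=e^{it\Delta}f+Ku$ then has the unique solution
$u=(1-K)^{-1}e^{it\Delta}f$ in $X_h$. We write $u(t)=U(t)f$. Repeating the
construction forwards and backwards in time, and using uniqueness, we obtain a
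strongly continuous group on $L^2$ with
\begin{equation}\label{L2}
\norm{U(t)f}_{L^2}\lesssim\norm{f}_{L^2},\qquad0\le t\le1.
\end{equation}

The following estimate is the heart of the proof.

\begin{lem}\label{lem:compare}
For $0<h\le1$,
\[
\norm{U(h)f-e^{ih\Delta}f}_{L^2}\lesssim
\eps\min\big\{\norm{f}_{L^2},\,h^{\gamma/2}\norm{f}_{H^\gamma}\big\}.
\]
\end{lem}

\begin{proof}
Let $w(t)=e^{it\Delta}f$. Since $U(\cdot)f-w=(1-K)^{-1}Kw$, the left side is at
most $2\norm{Kw}_{X_h}$. By \eqref{K} and Lemma \ref{lem:str}, this is
$O(\eps\norm{f}_{L^2})$. Moreover $\norm{w(t)}_{H^\gamma}=\norm{f}_{H^\gamma}$,
so Lemmas \ref{lem:str} and \ref{lem:prod}, applied on $[0,h]$, give
\[
\norm{Kw}_{X_h}\lesssim\norm{aw}_{L^{2/\gamma}_tL^m_x}+\norm{bw}_{L^1_tL^2_x}
\lesssim\eps\,(h^{\gamma/2}+h)\norm{f}_{H^\gamma}.
\]
Finally $h\le h^{\gamma/2}$, because $\gamma\le2$.
\end{proof}

\begin{lem}\label{lem:norm}
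Let $0<s<\gamma$, and let $\eps$ be small in terms of $d,r,\gamma,s$. Then for
all $f\in H^s$,
\[
\norm{f}_{H^s}\sim\norm{f}_{L^2}
+\Big(\int_0^1\norm{U(h)f-f}_{L^2}^2\,\frac{dh}{h^{1+s}}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
With $e^{ih\Delta}$ in place of $U(h)$, this follows from Plancherel's theorem,
since for $0<s<2$
\[
1+\int_0^1|e^{-ih|\xi|^2}-1|^2\frac{dh}{h^{1+s}}
=1+|\xi|^{2s}\int_0^{|\xi|^2}|e^{-iy}-1|^2\frac{dy}{y^{1+s}}\sim\jb{\xi}^{2s}.
\]
To estimate the difference, split $\widehat f$ into its restrictions to
$\{h\jb{\xi}^2>1\}$ and $\{h\jb{\xi}^2\le1\}$. Apply the first bound of Lemma
\ref{lem:compare} to the first piece, and the second bound to the second. This
yields
\begin{align*}
\int_0^1\norm{U(h)f-e^{ih\Delta}f}_{L^2}^2\frac{dh}{h^{1+s}}
&\lesssim\eps^2\int|\widehat f(\xi)|^2
\int_0^\infty\min\{1,h\jb{\xi}^2\}^\gamma\frac{dh}{h^{1+s}}\,d\xi\\
&=\eps^2\Big(\frac1s+\frac1{\gamma-s}\Big)\norm{f}_{H^s}^2 .
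\end{align*}
For small $\eps$, the triangle inequality finishes the proof.
\end{proof}

\section{Subcritical and critical cases: the proof of Theorems
\ref{thm:sub}--\ref{thm:two}}\label{sec:main}

\subsection{Global well-posedness in $H^\gamma$}\label{sec:gwp}

\begin{prop}\label{prop:bound}
Assume \eqref{small}, with $\eps$ small in terms of $d,r,\gamma$. Then
\[
\norm{U(t)f}_{H^\gamma}\lesssim\norm{f}_{H^\gamma},\qquad0\le t\le1.
\]
\end{prop}

\begin{proof}
Suppose first that $\eta$ and all its derivatives are bounded. Then
multiplication by $\eta$ is a bounded perturbation of $\Delta$ in every Sobolev
space. So $U(t)$ acts on each of these spaces, and on $H^\infty$ it is
differentiable in $t$ and commutes with $\Delta+\eta$. By density it suffices
to consider $f\in H^\infty$.

Let $s=2-\gamma$, so that $0\le s<1<\gamma$. We have
\[
\norm{U(t)f}_{H^s}\lesssim\norm{f}_{H^s},\qquad0\le t\le1.
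\]
For $s=0$ this is \eqref{L2}. For $s>0$ it follows from Lemma \ref{lem:norm},
\eqref{L2} and the identity $(U(h)-1)U(t)f=U(t)(U(h)-1)f$.

The operator $\Delta+\eta$ is symmetric for the bilinear pairing
$\jb{\cdot,\cdot}$, even though $\eta$ is complex. Hence for $g\in H^\infty$
the function $\tau\mapsto\jb{U(\tau)f,U(t-\tau)g}$ has derivative zero, and
$\jb{U(t)f,g}=\jb{f,U(t)g}$. By duality,
\[
\norm{U(t)f}_{H^{\gamma-2}}\lesssim\norm{f}_{H^{\gamma-2}},\qquad0\le t\le1.
\]

Let $L=1-\Delta-\eta$. Lemma \ref{lem:prod} and \eqref{small} give
$\norm{\eta f}_{H^{\gamma-2}}\lesssim\eps\norm{f}_{H^\gamma}$. So
$\norm{Lf}_{H^{\gamma-2}}\sim\norm{f}_{H^\gamma}$ for small $\eps$, and
\[
\norm{U(t)f}_{H^\gamma}\sim\norm{U(t)Lf}_{H^{\gamma-2}}
\lesssim\norm{Lf}_{H^{\gamma-2}}\sim\norm{f}_{H^\gamma}.
\]
None of these constants involves derivatives of $\eta$.

For general $\eta$, let $a_n,b_n$ be standard mollifications of $a,b$. They
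satisfy the bound in \eqref{small} and are bounded with all their derivatives.
Also $a_n\to a$ in $L^r$, and $b_n\to b$ boundedly almost everywhere. Let
$K_n,U_n$ correspond to $a_n+b_n$. For $f\in H^\gamma$, put $u_n=U_n(\cdot)f$
and $u=U(\cdot)f$. Then $u_n-u=(1-K_n)^{-1}(K_n-K)u$, so, as in \eqref{K},
\[
\norm{u_n-u}_{X_1}\lesssim\norm{a_n-a}_{L^r}\norm{u}_{X_1}
+\norm{(b_n-b)u}_{L^1_tL^2_x}\to0 .
\]
The $H^\gamma$ norm is lower semicontinuous on $L^2$. Hence the uniform bound
for $u_n(t)$ passes to $u(t)$.
\end{proof}

\begin{proof}[\bf Proof of global well-posedness]
By Proposition \ref{prop:bound} and the group law,
\begin{equation}\label{growth}
\norm{U(t)f}_{H^\gamma}\le Ce^{Ct}\norm{f}_{H^\gamma},\qquad t\ge0.
\end{equation}
Hence the $f$ whose orbit is continuous in $H^\gamma$ form a closed, and so
weakly closed, subspace of $H^\gamma$. For any $f\in H^\gamma$, this subspace
contains $f_h=h^{-1}\int_0^hU(\tau)f\,d\tau$, because
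$U(t)f_h=h^{-1}\int_t^{t+h}U(\tau)f\,d\tau$ is locally Lipschitz in $t$. As
$h\to0$, the $f_h$ stay bounded in $H^\gamma$ and tend to $f$ in $L^2$, hence
weakly in $H^\gamma$. So every orbit is continuous in $H^\gamma$.

Since $H^1\subset L^p$, any $u\in C([0,T];H^1)$ lies in $L^q_tL^p_x$ and has
$\eta u\in C([0,T];H^{-1})$. For such $u$, \eqref{weak} is equivalent to the
Duhamel equation. Therefore $U(t)u_0$ is a solution, and it is the only one in
$C([0,T];H^1)$. Continuous dependence follows from \eqref{growth} and
linearity.
\end{proof}

We now drop the normalization \eqref{small}. The group $U(t)$ is defined in
general by undoing the scaling.

\subsection{Ill-posedness above $H^{\gamma_*}$ and in $H^{d/2}$}

Following \cite{BLW}, we use a logarithmically singular datum at the critical
endpoint. Define $\omega\in H^{d/2}$ by
$\widehat\omega(\xi)=|\xi|^{-d}(\ln|\xi|)^{-1}\mathbf 1_{|\xi|>2}$.

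\begin{prop}\label{prop:ill1}
Let $\frac d2\le r\le2$ and $1<r<d$. There is a real $\eta\in L^r$ such that,
on every interval $[0,T]$:
\begin{enumerate}
\item $U(t)\chi$ is unbounded in $H^s$ for every $s>\gamma_*$;
\item if $r=\frac d2$, then $U(t)\omega$ is unbounded in $H^{d/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $r<d$, we have $\gamma_*<\frac d2+1$. It therefore suffices to consider
$\gamma_*\le s<\frac d2+1$. For $\psi\in C_c^\infty$ write
$\psi_\rho=\rho^{-d}\psi(x/\rho)$. If $\int\psi=0$, then
$|\widehat\psi(\xi)|\lesssim|\xi|$, and so
\begin{equation}\label{moment}
|\jb{f,\psi_\rho}|\le\norm{f}_{H^s}
\big\||\xi|^{-s}\widehat\psi(\rho\xi)\big\|_{L^2}
\lesssim\rho^{s-d/2}\norm{f}_{H^s}.
\end{equation}
If instead $\int\psi\ne0$, then $|\jb{\omega,\psi_\rho}|\to\infty$ as
$\rho\to0$. Indeed, $\widehat\psi(-\rho\xi)$ differs from
$\widehat\psi(0)\mathbf 1_{\rho|\xi|<1}$ by
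$O(\min\{\rho|\xi|,(\rho|\xi|)^{-1}\})$, whence
\[
\jb{\omega,\psi_\rho}=\widehat\psi(0)\int_{|\xi|<1/\rho}\widehat\omega\,d\xi+O(1),
\]
and the integral diverges as $\rho\to0$.

Fix a nonzero, real, \emph{odd} function $g\in C_c^\infty(\{1<|x|<2\})$. Choose
radii $\rho_n>0$, $n\ge1$, such that
\[
\rho_{n+1}\le\tfrac12\rho_n,\qquad\rho_n\le2^{-n^2},\qquad
|\jb{\omega,(g^2)_{\rho_n}}|\ge4^n,
\]
and define
\[
\eta(x)=\sum_{n\ge1}\theta_n\rho_n^{-2}g(x/\rho_n),\qquad
\theta_n=2^{-n}\rho_n^{2-d/r}\le1 .
\]
The summands have disjoint supports and $L^r$ norms $2^{-n}\norm{g}_{L^r}$, so
$\eta\in L^r$.

Suppose that $u(t)=U(t)u_0$ satisfies $\norm{u(t)}_{H^s}\le M$ on $[0,T]$. Take
$n$ with $\rho_n^2\le T$, and set
\[
\delta=\rho_n^{s-d/2}M,\qquad
y_k(t)=\jb{u(\rho_n^2t),(g^k)_{\rho_n}},\qquad0\le t\le1 .
\]
The functions $g$, $g^3$, $\Delta g$ and $\Delta(g^2)$ have integral zero. Thus
\eqref{weak} and \eqref{moment} give, uniformly in $n$,
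\[
y_1,\,y_3=O(\delta),\qquad
y_1'=i\theta_ny_2+O(\delta),\qquad
y_2'=i\theta_ny_3+O(\delta).
\]
The last relation shows that $y_2(t)=y_2(0)+O(\delta)$. Integrating the middle
one over $[0,1]$, we get $\theta_ny_2(0)=O(\delta)$. In other words,
\[
|\jb{u_0,(g^2)_{\rho_n}}|\lesssim2^n\rho_n^{s-\gamma_*}M .
\]
If $u_0=\chi$ and $s>\gamma_*$, the left side equals $\int g^2>0$ and the right
side tends to zero. If $u_0=\omega$ and $s=\gamma_*=\frac d2$, we obtain
$4^n\lesssim2^nM$. Both are impossible for large $n$.
\end{proof}

\subsection{Ill-posedness above $H^2$}

\begin{prop}\label{prop:ill2}
Let $\eta(x)=\sum_{k\ge1}k^{-2}\cos(2^kx_1)\in L^\infty$, and let $s>2$. If
$u(t)=U(t)u_0$ is bounded in $H^s$ on some interval $[0,T]$, then $u_0=0$.
\end{prop}

\begin{proof}
Fix $t\in[0,T]$ and let $w=\int_0^tu(\tau)\,d\tau\in H^s$. Integrating the
equation gives
\[
\eta w=-\Delta w-i(u(t)-u_0)\in H^{s-2}.
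\]
Hence, for fixed $\psi\in C_c^\infty$,
\[
|\jb{\eta w,e^{-i2^nx_1}\psi}|
\lesssim\norm{e^{-i2^nx_1}\psi}_{H^{2-s}}\lesssim2^{-n(s-2)}.
\]
On the other hand,
\[
\jb{\eta w,e^{-i2^nx_1}\psi}
=\sum_{k,\pm}\frac1{2k^2}\int e^{i(\pm2^k-2^n)x_1}w\psi\,dx
=\frac{\jb{w,\psi}}{2n^2}+O(2^{-n}).
\]
Here we integrated by parts once, using that $\partial_1(w\psi)\in L^1$ and
that each nonzero frequency $\pm2^k-2^n$ has modulus at least $2^{n-1}$.
Letting $n\to\infty$ gives $\jb{w,\psi}=0$. Since $\psi$ and $t$ are arbitrary,
$u=0$ on $[0,T]$.
\end{proof}

By uniqueness, a solution in $C([0,T];H^s)$ with $s\ge1$ must equal
$U(t)u_0$. So Proposition \ref{prop:ill1} proves the ill-posedness claims of
Theorems \ref{thm:sub} and \ref{thm:crit}, except when $d=r=2$. In that case
$\gamma_*=2$. Since $L^\infty\subset L^r+L^\infty$ for every $r$, Proposition
\ref{prop:ill2} covers this case as well as Theorem \ref{thm:two}. Theorems
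\ref{thm:sub}--\ref{thm:two} are proved.

\subsection{Discontinuity at a fixed time}\label{sec:fixed}
It remains to justify Remark \ref{rem:main}(2). Let $\eta$ and $s$ be as in one
of the two preceding propositions, and put
\[
M(t)=\sup\{\norm{U(t)f}_{H^s}:\norm{f}_{H^s}\le1\}\in(0,\infty].
\]
This function is lower semicontinuous, because the orbits are continuous in
$L^2$. Since $\eta$ is real, $U(-t)f=\overline{U(t)\bar f}$, and so
$M(t-t')\le M(t)M(t')$.

If $M$ were finite on an open interval, Baire's theorem would make it bounded
on an open subinterval $J$. It would then be bounded on $J-J$, which is a
neighbourhood of $0$. This contradicts the proposition in question. Hence
$M(t)=\infty$ for a dense set of times. At each such time there are $f_n\to0$
in $H^s$ with $\norm{U(t)f_n}_{H^s}\ge n$.

\end{document}
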